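\documentclass{amsart}
\usepackage{amssymb,amsthm,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]

\title[Mixed H\"older functions from random samples]
{A short proof that random samples \\ recover mixed H\"older functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Marshall proved that $c_1 n \log^2 n$ uniformly random samples of a
$(c,\alpha)$-mixed H\"older function $f$ on the unit square yield an
approximation with $L^2$ error $\mathcal{O}(n^{-\alpha} \log^{3/2} n)$, with
probability at least $1 - n^{2-c_1}$. We give a short self-contained proof that
uses only a telescoping sum, Bernstein's inequality for real random variables,
and induction on the scale. With the same number of samples and the same
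probability, it gives the stronger estimate
$$
\|f - \tilde{f}\|_{L^\infty} \le C c \, n^{-\alpha} \log n,
$$
where $C$ is an absolute constant.
\end{abstract}

\maketitle

\section{Introduction}
\subsection{Introduction}
Let $c > 0$ and $0 < \alpha \le 1$. We call $f : [0,1]^2 \rightarrow \mathbb{R}$
\emph{$(c,\alpha)$-mixed H\"older} when all $x,x',y,y' \in [0,1]$ satisfy
\begin{gather*}
|f(x',y) - f(x,y)| \le c |x'-x|^\alpha, \qquad
|f(x,y') - f(x,y)| \le c |y'-y|^\alpha, \\
|f(x',y') - f(x,y') - f(x',y) + f(x,y)| \le c |x'-x|^\alpha |y'-y|^\alpha .
\end{gather*}
(An exponent $\alpha > 1$ forces $f$ to be constant, and then one sample
recovers it.) The approximation theory of these functions goes back to Smolyak
\cite{Smolyak1963}; see \cite{BungartzGriebel2004,Stromberg1998} for its
development into sparse grids and its relation to tensor wavelets. We will use
the version of Smolyak's formula that is built from averages.

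Partition $[0,1]$ into the $2^k$ dyadic intervals $[i2^{-k},(i+1)2^{-k})$, the
last of which is taken to be closed, and let $I_k(x)$ be the one containing $x$.
A dyadic rectangle $R$ is a product of two dyadic intervals, and $\chi_R$ is its
indicator function. For a bounded Borel function $h$ on the unit square, let
$\|h\|_{L^\infty}$ be the supremum of $|h|$, and set
$$
A_k h(x,y) := 2^k \int_{I_k(x)} h(x',y) \, dx', \qquad
B_k h(x,y) := 2^k \int_{I_k(y)} h(x,y') \, dy'.
$$
With the convention $A_{-1} := 0$, Smolyak's operator at scale $m \ge 0$ is
$$
S_m := \sum_{k=0}^m (A_k - A_{k-1}) B_{m-k}.
$$

\begin{lemma}[Smolyak] \label{smolyak}
If $f$ is $(c,\alpha)$-mixed H\"older, then
$$
\|f - S_m f\|_{L^\infty} \le \varepsilon_m := 2c(m+1) 2^{-\alpha m}.
$$
Moreover, $S_m \chi_R = \chi_R$ for every dyadic rectangle $R$ of area $2^{-m}$.
\end{lemma}

\begin{proof}
The differences $A_k - A_{k-1}$ sum to $A_m$, so
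\begin{equation} \label{telescope}
h - S_m h = (h - A_m h) + \sum_{k=0}^m (A_k - A_{k-1})(h - B_{m-k} h).
\end{equation}
Take $h = f$. The first term and the term $k=0$ are each bounded by
$c2^{-\alpha m}$. For $k \ge 1$, the value of the $k$-th term at $(x,y)$ is the
average of
$$
f(x',y) - f(x',y') - f(x'',y) + f(x'',y')
$$
over $x' \in I_k(x)$, $x'' \in I_{k-1}(x)$, and $y' \in I_{m-k}(y)$. It is
therefore bounded by $c (2^{1-k} 2^{k-m})^\alpha \le 2c 2^{-\alpha m}$. These
bounds add up to $\varepsilon_m$.

Now take $h = \chi_R$, where $R$ has width $2^{-a}$ and height $2^{a-m}$. Then
$A_k h = h$ for $k \ge a$, and $B_{m-k} h = h$ for $k \le a$. Since averaging in
$x$ commutes with averaging in $y$, every term on the right side of
\eqref{telescope} vanishes.
\end{proof}

\subsection{Main result}
Marshall \cite[Theorem 1.1]{Marshall2018} showed that $l \ge c_1 n \log^2 n$
uniformly random samples suffice to compute an approximation $\tilde{f}$ with
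\begin{equation} \label{marshall}
\|f - \tilde{f}\|_{L^2} = \mathcal{O}(n^{-\alpha} \log^{3/2} n)
\end{equation}
with probability at least $1 - n^{2-c_1}$, the implicit constant depending only
on $c$ and $c_1$. The purpose of this note is to give a simpler proof. The
argument turns out to be easiest in the uniform norm, so we prove the following
stronger statement. Here $\log$ is the natural logarithm.

\begin{theorem} \label{thm1}
Let $f$ be $(c,\alpha)$-mixed H\"older, let $n \ge 2$ and $c_1 > 0$, and let
$X_1,\ldots,X_l$ be independent uniformly random points of $[0,1]^2$, where
$l \ge c_1 n \log^2 n$. From these points and the values $f(X_1),\ldots,f(X_l)$
one can compute a function $\tilde{f}$ such that, with probability at least
$1 - n^{2-c_1}$,
$$
\|f - \tilde{f}\|_{L^2} \le \|f - \tilde{f}\|_{L^\infty}
\le C c \, n^{-\alpha} \log n,
$$
where $C$ is an absolute constant.
\end{theorem}

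Since $\log n \le 2 \log^{3/2} n$ for $n \ge 2$, the theorem contains
\eqref{marshall}. Integrating gives the corresponding form of
\cite[Corollary 1.1]{Marshall2018}.

\begin{corollary}
In the setting of Theorem \ref{thm1}, the integrals of $f$ and $\tilde{f}$ over
the unit square differ by at most $C c \, n^{-\alpha} \log n$, with probability
at least $1 - n^{2-c_1}$.
\end{corollary}

\begin{remark} \label{rmkcost}
The construction does not use $c$ or $\alpha$, and it meets the cost bounds of
\cite{Marshall2018}. For fixed $c_1$, building $\tilde{f}$ and its integral
takes $\mathcal{O}(n \log^3 n)$ operations, after which each value of
$\tilde{f}$ takes $\mathcal{O}(\log n)$ operations.
\end{remark}

\begin{remark} \label{rmkcredit}
We build $\tilde{f}$ one scale at a time: at scale $j$, we estimate $S_j$ of the
current residual from a fresh batch of samples, and add the estimate to the
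approximation. This kind of iteration is not new. Repeated Monte Carlo
projection of the residual was used by Wasilkowski and Wo\'zniakowski
\cite{WW2007}. The version with geometrically growing batches, which is the one
used here, is due to Krieg \cite{Krieg2019}, and is related to Heinrich's
multilevel Monte Carlo method \cite{Heinrich1998}. The papers
\cite{Krieg2019,WW2007} bound the mean square $L^2$ error for functions in a
Hilbert space. Our contribution is to observe that for Smolyak's operator the
iteration can be analyzed pointwise, which makes the high probability estimate
elementary.
\end{remark}

\section{Preliminaries}
\subsection{Notation}
The dyadic rectangles of area $2^{-m}$ come in $m+1$ shapes, and those of each
shape partition the unit square. Thus every point lies in exactly $m+1$ of them,
and their total number is
$$
N_m := (m+1) 2^m.
$$
Let $V_m$ be the span of their indicator functions. Cutting rectangles in half
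shows that $V_{m-1} \subset V_m$. Every $g \in V_m$ is constant on each of the
$4^m$ dyadic squares of side $2^{-m}$, and satisfies $S_m g = g$ by Lemma
\ref{smolyak}.

\subsection{Bernstein's inequality}
Our only probabilistic tool is the following case of Bernstein's inequality. We
include the usual proof.

\begin{lemma}[Bernstein] \label{bernstein}
Let $Y_1,\ldots,Y_M$ be independent copies of a real random variable $Y$ such
that $|Y| \le N$ and $\mathbb{E} Y^2 \le N$, where $N > 0$. Then
$$
\mathbb{P} \left( \left| \frac{1}{M} \sum_{i=1}^M Y_i - \mathbb{E} Y \right|
> \frac{1}{4} \right) \le 2 e^{-M/(64N)}.
$$
\end{lemma}

\begin{proof}
Let $\lambda := 1/(8N)$. Since $e^t \le 1 + t + t^2$ for $|t| \le 1$, we have
$\mathbb{E} e^{\lambda Y} \le \exp(\lambda \mathbb{E} Y + \lambda^2 N)$. By
Markov's inequality, $\sum_i Y_i$ exceeds $M(\mathbb{E} Y + 1/4)$ with
probability at most $e^{M(\lambda^2 N - \lambda/4)} = e^{-M/(64N)}$. The same
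bound applies to $-Y$.
\end{proof}

\subsection{Organization}
In \S \ref{kernel} we write $S_m$ as an integral operator, and in \S \ref{batch}
we replace the integral by a sample mean. Theorem \ref{thm1} follows by
induction in \S \ref{complete}, and the operations are counted in \S
\ref{proofrmk}. In \S \ref{discussion} we compare the argument with earlier
ones.

\section{Proof of Theorem \ref{thm1}}
\subsection{The kernel} \label{kernel}
Let $m \ge 1$. The operator $A_k B_j$ averages over dyadic rectangles of width
$2^{-k}$ and height $2^{-j}$. Hence $S_m h(z) = \int K_m(z,w) h(w) \, dw$, where
the integral is over the unit square and
$$
K_m(z,w) := 2^m \sum_{|R| = 2^{-m}} \chi_R(z) \chi_R(w)
- 2^{m-1} \sum_{|R| = 2^{1-m}} \chi_R(z) \chi_R(w),
$$
the sums running over the dyadic rectangles of the indicated area. This kernel
belongs to $V_m$ as a function of either variable, and it satisfies
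\begin{equation} \label{kernelbounds}
|K_m(z,w)| \le N_m \qquad \text{and} \qquad \int K_m(z,w)^2 \, dw \le N_m.
\end{equation}
The first bound holds because $K_m$ is a difference of two numbers in $[0,N_m]$.
For the second, note that $S_m$ fixes the function $g := K_m(z,\cdot) \in V_m$,
so the integral equals $S_m g(z) = g(z) = K_m(z,z)$.

\subsection{One batch of samples} \label{batch}
Given a positive integer $L$ and a batch of $M = L N_m$ independent uniformly
random points $Z_1,\ldots,Z_M$, define
$$
\hat{S}_m h(z) := \frac{1}{M} \sum_{i=1}^M K_m(z,Z_i) h(Z_i).
$$

\begin{lemma} \label{lembatch}
For each fixed bounded Borel function $h$, we have
$$
\|S_m h - \hat{S}_m h\|_{L^\infty} \le \tfrac{1}{4} \|h\|_{L^\infty}
$$
except with probability at most $2 \cdot 4^m e^{-L/64}$.
\end{lemma}

\begin{proof}
By scaling we may assume that $\|h\|_{L^\infty} = 1$. Fix $z$. The variables
$Y_i := K_m(z,Z_i) h(Z_i)$ have mean $S_m h(z)$, and by \eqref{kernelbounds}
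they satisfy the hypotheses of Lemma \ref{bernstein} with $N = N_m$. So the
estimate fails at $z$ with probability at most $2e^{-L/64}$. Both $S_m h$ and
$\hat{S}_m h$ lie in $V_m$, so it is enough to take a union bound over one point
$z$ from each of the $4^m$ dyadic squares of side $2^{-m}$.
\end{proof}

\subsection{Induction on the scale} \label{complete}
\begin{proof}[Proof of Theorem \ref{thm1}]
We may assume that $c_1 > 2$, since otherwise the probability bound is vacuous.
Set
$$
m := \max \{ 0, \lfloor \log_2 n \rfloor - 8 \}
\qquad \text{and} \qquad L := \lceil 64 c_1 \log n \rceil,
$$
so that $m + 1 \le \log_2 n \le \frac{3}{2} \log n$, $2^{-m} \le 2^9/n$, and
$L \le 65 c_1 \log n$. Set aside $X_1$, and from the other points form disjoint
consecutive batches of sizes $LN_1,\ldots,LN_m$. There are enough points: if
$m = 0$ only $X_1$ is needed, while if $m \ge 1$ then $2^{m+1} \le n/128$ and
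$$
1 + L \sum_{j=1}^m N_j \le L (m+1) 2^{m+1}
\le \tfrac{195}{256} \, c_1 n \log^2 n \le l.
$$
Let $g_0$ be the constant function $f(X_1)$, and define
\begin{equation} \label{iteration}
g_j := g_{j-1} + \hat{S}_j (f - g_{j-1}), \quad \text{for} \quad j = 1,\ldots,m,
\end{equation}
where $\hat{S}_j$ is formed from the $j$-th batch. Our approximation is
$\tilde{f} := g_m$.

By induction $g_j \in V_j$. In particular $S_j g_{j-1} = g_{j-1}$, and so
$$
f - g_j = (f - S_j f) + (S_j - \hat{S}_j)(f - g_{j-1}).
$$
The residual $f - g_{j-1}$ is independent of the $j$-th batch. Conditioning on
the earlier points and applying Lemmas \ref{smolyak} and \ref{lembatch}, we find
that
\begin{equation} \label{recursion}
\|f - g_j\|_{L^\infty} \le \varepsilon_j + \tfrac{1}{4} \|f - g_{j-1}\|_{L^\infty}
\end{equation}
except with probability at most $2 \cdot 4^j n^{-c_1}$. The sum of these
probabilities over $j = 1,\ldots,m$ is at most $4^{m+1} n^{-c_1} \le n^{2-c_1}$.

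Suppose that \eqref{recursion} holds for every $j$. We have
$\|f - g_0\|_{L^\infty} \le 2c = \varepsilon_0$, and
$\varepsilon_{j-1} \le 2 \varepsilon_j$ because $\alpha \le 1$. Induction
therefore gives $\|f - g_j\|_{L^\infty} \le 2 \varepsilon_j$ for all $j$, and in
particular
\[
\|f - \tilde{f}\|_{L^\infty} \le 4c(m+1) 2^{-\alpha m}
\le 6 \cdot 2^9 c \, n^{-\alpha} \log n. \qedhere
\]
\end{proof}

\subsection{Proof of Remark \ref{rmkcost}} \label{proofrmk}
\begin{proof}
Store $g_j$ as an array of $N_j$ coefficients, one for each dyadic rectangle of
area $2^{-j}$. A value of $g_j$ is then a sum of $j+1$ entries. To carry out
step $j$ of \eqref{iteration}, first evaluate $f - g_{j-1}$ on the $j$-th batch,
using $\mathcal{O}(j)$ operations per point. Next, rewrite $g_{j-1}$ at scale
$j$ by halving each rectangle, using $\mathcal{O}(N_j)$ operations. Finally, for
each point $Z$ of the batch add the appropriate multiple of $K_j(\cdot,Z)$,
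which changes at most $3j+1$ entries. The total over all steps is
$\mathcal{O}(m L N_m) = \mathcal{O}(n \log^3 n)$. The integral of $\tilde{f}$ is
$2^{-m}$ times the sum of the final array, and can be stored at the same time.
\end{proof}

\section{Discussion} \label{discussion}
\subsection{Comparison with earlier proofs}
The proof in \cite{Marshall2018} recasts the problem as a linear system. It
embeds the square into a Euclidean space, finds the singular values of the
resulting matrix by a martingale argument, and constructs a coefficient vector
that represents Smolyak's formula. It then invokes the Strohmer--Vershynin
theorem on the randomized Kaczmarz method \cite{StrohmerVershynin2009}, together
with a perturbation argument modeled on \cite{Needell2010}. The extension to
higher dimensions in \cite{Marshall2019} replaces the martingale by a direct
orthogonality computation and keeps the other steps. A different route to $L^2$
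estimates is least squares, as in \cite{CDL2013} and, for hyperbolic wavelet
spaces, \cite{KUV2021,LPU2021}. It rests on a concentration inequality for sums
of random matrices, such as those in \cite{Tropp2012}.

None of these steps is needed above, for two reasons. First, each batch is
applied to a single function, the current residual, so we only have to estimate
$4^j$ real numbers and never a random matrix. Second, these numbers are needed
only to within a quarter of the size of the residual. This is enough because the
error $\varepsilon_j$ that we are tracking drops by at most a factor of two from
one scale to the next.

\subsection{Further remarks}
On the basis of numerical experiments, it was suggested in
\cite[Remark 1.3]{Marshall2019} that some logarithmic factors might be removable
and that a similar rate might hold in $L^\infty$. Theorem \ref{thm1} shows that
both improvements are attainable in two dimensions. It concerns the estimator
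\eqref{iteration}, however, and says nothing about the uniform error of the
Kaczmarz iterates. As in \cite{Marshall2018}, the function $f$ is fixed before
the points are drawn. We have not tried to optimize the constant $C$.

When the sample points may be chosen freely, a related residual correction can
be carried out deterministically. K\"a{\ss}emodel, Neumayer, and Ullrich
\cite{KNU2026} recently corrected a sparse grid interpolant by the Haar
components of its residual, computed on digital nets, and obtained optimal $L^p$
rates for Sobolev classes of mixed smoothness.

\end{document}
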